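\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\darrow}{\rightsquigarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pv}{\Phi_{\mathrm v}}
\newcommand{\Pe}{\Phi_{\mathrm e}}
\newcommand{\lf}{\mathsf f}
\newcommand{\lc}{\mathsf c}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ath}{\operatorname{artanh}}

\begin{document}

\title{\bf On the Tutte polynomial\\ of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a uniformly random $d$-regular graph, where $d\ge3$ is fixed. We determine the asymptotic distribution of the Tutte polynomial $T_G(x,y)$ at every point with $x,y\ge1$. This covers the numbers of spanning trees, spanning forests and connected spanning subgraphs, and the partition function of the random cluster model for every $q>0$ at every temperature, including the critical one. Off one critical segment we also find the expectation up to a factor $1+o(1)$. For every real $q>2$ we obtain the limiting weights of the two phases which coexist at the transition. The critical segment is treated by a general form of small subgraph conditioning which needs no second moment calculation.
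\end{abstract}

\section{Introduction}

The degree $d\ge3$ is fixed throughout, and $n$ tends to infinity through values for which $dn$ is even.

For a set $A$ of edges in a graph $G$ on $n$ vertices, let $k(A)$ be the number of components of the spanning subgraph with edge set $A$, and let $\nu(A)=|A|-n+k(A)$. If $G$ is connected then its Tutte polynomial is
\begin{equation}\label{eq:tutte}
T_G(x,y)=\sum_{A\subseteq E(G)}(x-1)^{k(A)-1}(y-1)^{\nu(A)} .
\end{equation}
Its values at $(1,1)$, $(2,1)$ and $(1,2)$ count spanning trees, spanning forests and connected spanning subgraphs. For $x,y>1$ it is, up to an explicit factor, the partition function of the random cluster model with cluster weight $q=(x-1)(y-1)$. For integer $q$ this is the ferromagnetic Potts model~\cite{Grimmett}.

When $G$ is a random regular graph, the limit of $T_G(x,y)^{1/n}$ is now known for all $x,y\ge1$. McKay~\cite{McKay} found it for spanning trees, and Bencs and Csikv\'ari~\cite{BC} for $y=1$. Bencs, Borb\'enyi and Csikv\'ari found it for $q\ge2$ in~\cite{BBC1} and very recently in the remaining cases~\cite{BBC2}. These results determine $T_G(x,y)$ up to a factor $e^{o(n)}$.

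Much less is known about the distribution. Greenhill, Kwan and Wind~\cite{GKW} obtained it for spanning trees when $d=3$, by the small subgraph conditioning method~\cite{RW,Janson}, and conjectured the answer for all $d$. The same method was applied to Potts configurations with given colour frequencies by Galanis, \v Stefankovi\v c, Vigoda and Yang~\cite{GSVY}, and to the critical Ising model by Prodromidis and Sly~\cite{PS}. Helmuth, Jenssen and Perkins~\cite{HJP} used cluster expansions to find the limit law of the random cluster partition function, and of the weights of its two phases, when $d\ge5$ and $q\ge d^{Cd}$. They asked for an extension of their results to all $q>2$. The local structure of the two phases for $q>2$ is described in~\cite{BB}, but their weights are not determined there.

We find the asymptotic distribution of $T_G(x,y)$ for all $d\ge3$ and all $x,y\ge1$ (Theorem~\ref{thm:distribution}). The point $(1,1)$ gives the conjecture of~\cite{GKW}, and the range $q>2$ gives the requested extension of the limit laws of~\cite{HJP}.

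\subsection{Notation and our main results}

We write $\darrow$ for convergence in distribution, and a.a.s.\ for ``with probability $1-o(1)$''. Constants may depend on $d,x,y$, and $0^0=1$. Let $Y$ be the right side of (\ref{eq:tutte}), for any multigraph, and call its summand the \emph{weight} of $A$. Let $Y_{\mathcal G}$ be the value of $Y$ on a uniformly random simple $d$-regular graph $G$. Since $G$ is a.a.s.\ connected, a.a.s.\ $Y_{\mathcal G}=T_G(x,y)$.

Put $z=x-1$, $w=y-1$ and $q=zw$. For $\tau\in[0,1]$ put $t=1+w\tau$ and $[i]_t=1+t+\dots+t^{i-1}$, and define
\[
g(\tau)=(1-\tau)[d-1]_t,\qquad \Phi(\tau)=\Pv\,\Pe^{-d/2},
\]
where
\[
\Pv=z+\tau[d]_t,\qquad \Pe=1+w\tau^2-(1-\tau)^2/x .
\]
Call $\tau$ \emph{admissible} if either $\tau>0$ and $g(\tau)=x$, or $\tau=0$ and $x\ge d-1$. Let $\Phi_*=\Phi_*(x,y)$ be the largest value of $\Phi$ at an admissible $\tau$. The admissible $\tau$ which attain it are the \emph{phases}. By Lemma~\ref{lem:phases} there are at most two phases, and there are two on the first-order transition curve of~\cite{GSVY,BBC1}, namely
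\begin{equation}\label{eq:curve}
q>2,\qquad y=\frac{q-2}{(q-1)^{1-2/d}-1}.
\end{equation}
For a phase $\tau$ and $j\ge1$, define
\[
\theta=\frac{1-\tau}{x},\quad \alpha=x\,t^{d-2}\theta^2,\quad
\zeta_j=\zeta_j(\tau)=\alpha^j+(q-2)\theta^j,\quad \lambda_j=\frac{(d-1)^j}{2j}.
\]
Let $Z_1,Z_2,\dots$ be independent Poisson variables with means $\lambda_j$.

Two segments of the quadrant need separate treatment. These are the \emph{forest segment}, where $y=1$ and $1\le x<d-1$, and the \emph{critical segment}, where $x=d-1$ and $0\le q\le2$. On both there is a single phase. All other points are called \emph{generic}.

\begin{theorem}\label{thm:expectation}
Let $c_0=1/z$, and let $c_\tau=w$ for $\tau>0$. At a generic point,
\begin{equation}\label{eq:EY}
\E Y_{\mathcal G}\sim\Phi_*^n\sum_{\text{phases }\tau}c_\tau\exp\Big(\sum_{j\ge3}\lambda_j\zeta_j(\tau)\Big).
\end{equation}
On the forest segment, where $\theta=1/(d-1)$ and $\alpha=x/(d-1)^2$,
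\[
\E Y_{\mathcal G}\sim e^{-\lambda_1\zeta_1-\lambda_2\zeta_2}\,
\frac{1-\alpha}{d\,(1-(d-1)\alpha)^{5/2}}\,\frac{\Phi_*^n}{n}.
\]
\end{theorem}

We do not evaluate the expectation on the critical segment. Our main theorem has no such exception.

\begin{theorem}\label{thm:distribution}
For every $d\ge3$ and all $x,y\ge1$,
\[
\frac{Y_{\mathcal G}}{\E Y_{\mathcal G}}\ \darrow\ \sum_{\text{phases }\tau}p_\tau\prod_{j=3}^\infty\big(1+\zeta_j(\tau)\big)^{Z_j}e^{-\lambda_j\zeta_j(\tau)} .
\]
Here $\sum p_\tau=1$, and if there are two phases then the $p_\tau$ are proportional to the summands in \textup{(\ref{eq:EY})}. The convergence holds jointly with that of the number of $j$-cycles to $Z_j$, for $j\ge3$.
\end{theorem}

For spanning forests this gives $\zeta_j=2^j(d-1)^{-2j}-2(d-1)^{-j}$. For connected spanning subgraphs of a random cubic graph, with $\varphi=(1+\sqrt5)/2$, the two theorems give
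\[
T_G(1,2)\big/(\varphi^5/2)^{n/2}\ \darrow\ \prod_{j\ge3}\big(1+\varphi^{-3j}-2\varphi^{-2j}\big)^{Z_j}.
\]
The proof also describes phase coexistence.

\begin{corollary}\label{cor:coexistence}
Suppose that \textup{(\ref{eq:curve})} holds, let $\tau$ be the positive phase, and let $\eps>0$ be small. Given $G$, choose $A$ from the random cluster measure, that is, with probability proportional to its weight. The conditional probability that the $2$-core of $A$ has more than $\eps n$ edges converges in distribution to $R/(1+R)$, where
\[
R=q\prod_{j\ge3}\Big(\frac{1+\zeta_j(\tau)}{1+\zeta_j(0)}\Big)^{Z_j}.
\]
\end{corollary}

These three results are proved at the end of Section~\ref{sec:critical}.

\subsection{Plan of attack}

We work in the configuration model. Each of the $n$ vertices has $d$ half-edges, and $P$ is a uniformly random pairing of them, which we identify with its multigraph. Let $X_j$ be the number of $j$-cycles of $P$, and let $\mathcal T_m$ be the event that no ball of radius $m$ contains two cycles. For fixed $m$, the event $\mathcal T_m$ holds a.a.s.\ and $(X_1,\dots,X_m)\darrow(Z_1,\dots,Z_m)$; see~\cite{Bollobas}. Conditioning on $X_1=X_2=0$ gives the random simple graph. Write
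\[
V_m=\prod_{j=1}^m(1+\zeta_j)^{X_j},\qquad W=\prod_{j=1}^\infty(1+\zeta_j)^{Z_j}e^{-\lambda_j\zeta_j}.
\]
If $\sum\lambda_j\zeta_j^2<\infty$ then the partial products of $W$ form an $L^2$-bounded martingale, so $\E W=1$. We write $o_m(1)$ for a quantity which tends to zero when first $n\to\infty$ and then $m\to\infty$.

Generic points are treated in Sections~\ref{sec:first}--\ref{sec:second}. We locate the edge sets which dominate $\E Y$, and encode them by labellings of half-edges with local weights. A monotonicity argument on trees shows that two random edge sets of the same graph look independent. This removes the global maximisation from the second moment calculation.

On the forest segment the encoding degenerates. In Section~\ref{sec:forests} we instead write $Y$ as a derivative of the expected Ihara determinant of a random signing of $P$.

For the critical segment we use the following criterion, proved in Section~\ref{sec:critical}. It replaces the exact second moment required in~\cite[Theorem 1]{Janson} by a bound with an arbitrary constant. Let $P'$ be obtained from $P$ by a random \emph{switching}: choose two pairs uniformly, and re-pair their half-edges uniformly in one of the two other ways.

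\begin{theorem}\label{thm:switching}
Let $L=L_n\ge0$ depend only on the isomorphism type of the multigraph $P$, with $\E L=1$, and let $\Q$ be the law with density $L$. Let $\zeta_j\ge-1$ be any constants with $\sum\lambda_j\zeta_j^2<\infty$. Suppose that
\begin{enumerate}
\item[\textup{(B1)}] $\E\big(\sqrt{L(P)}-\sqrt{L(P')}\big)^2=O(1/n)$;
\item[\textup{(B2)}] under $\Q$, for each $m$, the event $\mathcal T_m$ holds a.a.s.\ and $X_1,\dots,X_m$ converge to independent Poisson variables with means $\lambda_j(1+\zeta_j)$.
\end{enumerate}
Then $L\darrow W$, jointly with $X_j\darrow Z_j$.
\end{theorem}

\section{The first moment}\label{sec:first}

A positive admissible $\tau$ satisfies $\theta[d-1]_t=1$ and $z\theta+\tau=1-\theta$. Hence
\begin{equation}\label{eq:fixed}
\theta(t^{d-1}-1)=w\tau,\qquad \theta\Pv=\Pe=(1-\theta)^2+z\theta^2+2\theta\tau+w\tau^2 .
\end{equation}
Define the increasing function $F(\tau)=\tau[d-1]_t/(x+\tau[d-1]_t)$ on $[0,1]$.

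\begin{lemma}\label{lem:phases}
\textup{(a)} There is at most one positive phase. It is the largest fixed point of $F$, and it satisfies $(d-1)\alpha<1$. If $w>0$ then also $(d-1)\theta<1$.

\textup{(b)} If $x\ge d-1$ and $q\le2$ then the only phase is $0$. If $0$ is a phase at a generic point then $x>d-1$.

\textup{(c)} If $x<d-1$ and $y>1$ then $\Phi_*(x,y)>\Phi_*(x,1)$.

\textup{(d)} There are two phases on the curve \textup{(\ref{eq:curve})}.
\end{lemma}

\begin{proof}
We have $g(0)=d-1$ and $g(1)=0$, and $g$ is linear if $w=0$. If $w>0$ then $g=[d-1]_t-(t^{d-1}-1)/w$, whose derivative has exactly one zero $t>0$, by Descartes' rule of signs. So $g$ decreases on $[0,1]$ if $(d-2)w\le2$, and otherwise it increases and then decreases. Differentiation gives
\begin{equation}\label{eq:dPhi}
\frac{\Phi'}{\Phi}=\frac{d(q-1)\tau(g-x)}{x\Pv\Pe},\qquad\text{while}\qquad F(\tau)-\tau=\frac{\tau(g-x)}{x+\tau[d-1]_t}.
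\end{equation}
If $x<d-1$ then $g=x$ has exactly one root, and $g'<0$ there. If $x\ge d-1$ and $q\le2$ then $(d-2)w\le2$, so there is no positive root. If $x\ge d-1$ and $q>2$ then $\Phi'$ has the sign of $g-x$. So a positive phase is again the largest root, with $g'<0$, and $0$ is not a phase when $x=d-1$. At a positive root $F'=(d-1)\alpha$ and $\theta=1/[d-1]_t$. This proves (a) and (b).

For (c), the root is a smooth function of $w$ and is a stationary point of $\Phi$. By (\ref{eq:fixed}),
\[
\frac{d}{dw}\log\Phi_*=\frac{\frac d2(t-1)(t^{d-1}+1)-(t^d-1)}{w^2\Pv},
\]
which is positive by the convexity of $t^{d-1}$.

For (d), note that $\Phi$ is proportional to
\[
(t^d+q-1)\big((w+q-1)t^2-2(q-1)t+(q-1)y\big)^{-d/2}.
\]
On (\ref{eq:curve}) this is invariant under $t\mapsto(q-1)^{2/d}/t$. So $t=(q-1)^{1/d}$ and $t=(q-1)^{2/d}$ are stationary, and give two roots of $g=x$. Thus $x>d-1$, and the value of $\Phi$ at the larger root is $\Phi(0)$.
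\end{proof}

Write $k(H)$ for the number of components of a multigraph $H$.

\begin{lemma}\label{lem:components}
Let $H$ be a uniformly random pairing of $N$ half-edges in which all degrees are at least $2$, and $n_3$ degrees are at least $3$. For fixed $c\ge1$ we have $\E c^{k(H)}\le N^{O(1)}$. If $n_3/N$ is bounded away from zero then $\E c^{k(H)}=O(1)$.
\end{lemma}

\begin{proof}
We may take $c$ to be an integer, so that $c^{k(H)}$ counts the $c$-colourings of the vertices which are constant on components. Consider colourings with $N_i$ half-edges of colour $i$, and put $s_i=(N_i/N)^{1/2}$. Each is counted with probability at most $\prod(N_i-1)!!/(N-1)!!=O(\prod s_i^{N_i})$. Their number, multiplied by $\prod s_i^{N_i}$, is at most
\[
\prod_v\sum_i s_i^{\deg v}\le(\max_i s_i)^{n_3}\le e^{-jn_3/2N},\qquad j=N-\max_iN_i .
\]
For each $j$ there are $O((j+1)^c)$ choices of $(N_i)$. Now sum over $j$.
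\end{proof}

Given $A\subseteq P$, let $H$ be its $2$-core. Label a half-edge $0$ if its edge is not in $A$, $\lf$ if its edge lies in a tree component, and $\lc$ if its edge lies in $H$. Direct each remaining edge towards $H$, and label its tail $+$ and its head $-$. Let $N_s$ count the half-edges labelled $s$. If $H$ is nonempty and $A$ has $k_0$ tree components, then the weight of $A$ is
\begin{equation}\label{eq:weight}
w\,q^{k(H)-1}\cdot z^{k_0}w^{N_\lc/2-|V(H)|}.
\end{equation}
For a positive phase define the probability vector
\[
(\pi_0,\pi_\lf,\pi_+,\pi_-,\pi_\lc)=\big((1-\theta)^2,\ z\theta^2,\ \theta\tau,\ \theta\tau,\ w\tau^2\big)/\Pe .
\]
Fix a small $\eps>0$. The \emph{window} of a positive phase consists of those $A$ with $|N_s-dn\pi_s|\le\eps n$ for all $s$. The window of the phase $0$ consists of those $A$ whose core has at most $\eps n$ edges. Let $Y_\tau$ be the total weight of the window of $\tau$.

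\begin{lemma}\label{lem:windows}
At a generic point, $\E\big(Y-\sum_{\text{phases}}Y_\tau\big)=o(\Phi_*^n)$.
\end{lemma}

\begin{proof}
If $w=0$ then $0$ is a phase and only forests have nonzero weight. So let $w>0$.

We use generating functions which are exponential in $u$, marking vertices, with $\xi$ and $\kappa$ marking the labels $0$ and $\lc$. Let $\eta$ count trees hanging from a distinguished half-edge, let $U$ count tree components, and let $U_\lc$ count core vertices with their attached trees. With $b=\xi+\eta$,
\[
\eta=dub^{d-1},\qquad U=ub^d-\tfrac12\eta^2,\qquad U_\lc=u\big((b+\kappa)^d-b^d-d\kappa b^{d-1}\big).
\]
These series converge for $u\le u_*(\xi)$, the value at which $\eta/b=1/(d-1)$, where $u_*(0)=\infty$. We have $\partial_uU=b^d$ and $\partial_\xi U=\eta$. For $\xi>0$, we also have $\partial_u\eta\to\infty$ as $u\uparrow u_*$.

A given $A$ lies in $P$ with probability $(N_0-1)!!/(dn-1)!!$. The core can be paired in $(N_\lc-1)!!$ ways, and by Lemma~\ref{lem:components} the factor $q^{k(H)-1}$ has polynomially bounded mean. When the core is empty we use $\sum_k z^{k-1}U^k/k!\le Ue^{zU}$. Bound each coefficient by evaluating the generating function at $(\xi\sqrt n,\kappa\sqrt n,un^{1-d/2})$, and apply Stirling's formula. The sets with $N_0=\xi^2n$ and $N_\lc=\kappa^2n/w$ then have expected weight at most $n^{O(1)}e^{n\Psi}$ for every $0<u\le u_*$, where
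\[
\Psi=\tfrac d2-1-\tfrac d2\log d-\frac{\xi^2}2-\frac{\kappa^2}{2w}-\log u+zU+\frac{U_\lc}w .
\]
The function $\psi(\xi,\kappa)=\inf_u\Psi$ is upper semicontinuous on $[0,\infty)^2$. Taking $u=(\xi+\kappa)^{-d}$ shows that it tends to $-\infty$ at infinity, so it attains its maximum.

First let $\kappa=0$. Choose $u$ so that $\eta=\beta b$, where $\beta=1/\max(x,d-1)$. Then
\[
\Psi=\tfrac{d-2}2(1-\log d)-\log\beta+(d-2)\log b-\tfrac{d-2}{2d}(1-x\beta^2)b^2 .
\]
Maximising over $b$ gives $e^{\psi(\xi,0)}\le\beta^{-1}(1-x\beta^2)^{1-d/2}=\Phi_*(x,1)$. This equals $\Phi(0)$ when $x\ge d-1$. Using Lemma~\ref{lem:phases}(c), it is at most $\Phi_*(x,y)$, with equality only if $0$ is a phase.

Next suppose that $\psi$ is maximised at a point with $\kappa>0$. There $\Psi$ is strictly convex in $\log u$, decreasing near $0$ and increasing near $u_*$. Its minimiser is therefore interior and depends smoothly on $(\xi,\kappa)$. Since $\partial_\xi\Psi>0$ at $\xi=0$, we obtain a stationary point of $\Psi$. In the coordinates $\xi$, $u$ and $a=b+\kappa$,
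\[
\Psi=\text{const}-\frac{\xi^2}2-\log u+\Big(z-\frac1w\Big)U+\frac1w\Big(ua^d-\frac{(a-\xi)^2}2\Big).
\]
The stationarity equations are
\[
dua^{d-1}=\eta+\kappa,\qquad \xi=z\eta+\kappa/w,\qquad u\big(zb^d+(a^d-b^d)/w\big)=1 .
\]
Put $\tau=\kappa/(wb)$. The first two equations say that $\eta/b=1/[d-1]_t=(1-\tau)/x$, so $\tau$ is admissible. The third gives $b^2=d/\Pe$. By (\ref{eq:fixed}), it follows that $\Psi=\log\Phi(\tau)$, $\xi^2=d\pi_0$ and $\kappa^2/w=d\pi_\lc$.

Thus $\psi\le\log\Phi_*$, and equality is possible only at points which correspond to phases. This confines $N_\lc$, and in a positive phase also $N_0$, to within $\eps'n$ of its stated value, for any fixed $\eps'>0$.

It remains to confine $N_\lf$ in a positive phase. Giving each edge of a tree component an extra weight $e^\lambda$ replaces $zU$ by $ze^{-\lambda}U(\xi,ue^\lambda)$. At the stationary point, the derivative of this at $\lambda=0$ is $z\eta^2/2=d\pi_\lf/2$. Markov's inequality, with small $\lambda$ of either sign and then small $\eps'$, confines $N_\lf$. Finally, $N_+=N_-$ is determined by the other counts.
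\end{proof}

\section{Interaction with short cycles}\label{sec:cycles}

In this section and the next, $(x,y)$ is generic. We use the following remark to pass to limits of expectations. Suppose that a random pairing contains any $i$ given pairs with probability at most $(C/n)^i$. Then it has $i$ disjoint cycles of length at most $m$ with probability at most $C_m^i/i!$. Each such cycle meets boundedly many others, so $X_1+\dots+X_m$ has bounded exponential moments of every order.

\begin{lemma}\label{lem:zero}
If $0$ is a phase then $\E\,|Y_0/(c_0\Phi_*^n)-V_m|=o_m(1)$.
\end{lemma}

\begin{proof}
Let $A$ contain each edge of $P$ independently with probability $p=1/x<1/(d-1)$, and write $\E_p$ for the expectation over $A$ alone. The weight of $A$ equals $z^{n-1-|A|}q^{\nu(A)}$, so
\begin{equation}\label{eq:percolation}
Y=c_0\Phi(0)^n\,\E_p\,q^{\nu(A)} .
\end{equation}
Let $c=\max(q,1)$ and $1\le\ell\le\eps n$. We sum $c^{\ell-|V(H)|+k(H)}\Pr(H\subseteq A)$ over all possible cores $H$ with $\ell$ edges. The choices of $2\ell$ half-edges, weighted by $c^{-|V(H)|}$, total at most
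\[
\kappa^{-2\ell}\exp\Big(\frac nc\sum_{i\ge2}\binom di\kappa^i\Big),\qquad\text{where we take }\kappa^2=\frac{2\ell c}{d(d-1)n}.
\]
By Lemma~\ref{lem:components}, their pairings contribute $(2\ell)^{O(1)}(2\ell/e)^\ell$. Also $\Pr(H\subseteq A)\le(p/(dn-2\ell))^\ell$. So the sum is at most $(2\ell)^{O(1)}\big((d-1)p+O(\sqrt\eps)\big)^\ell$, which decays geometrically.

The core a.a.s.\ has $o(n)$ edges, since almost all balls of radius $r$ are trees and a cluster reaches distance $r$ with probability $O((d-1)^rp^r)$. Hence, except on an event of probability $o_m(1)$ which contributes $o_m(1)$ to $\E Y_0/\Phi_*^n$, the core is a disjoint union of cycles of length at most $m$. In that case $\nu(A)$ equals the number $C_m$ of cycles of $A$ of length at most $m$. Since $\lim_n\E q^{2C_m}$ is bounded in $m$, the Cauchy--Schwarz inequality lets us replace $Y_0/(c_0\Phi_*^n)$ by $\E_p\,q^{C_m}$. On $\mathcal T_m$ this equals $\prod_{j\le m}(1+(q-1)p^j)^{X_j}=V_m$.
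\end{proof}

For the positive phase we need a general calculation, which will serve for both moments. Similar determinant evaluations appear in~\cite{WF,GSVY}.

Let $\Sigma$ be a finite set of labels with an involution $s\mapsto\bar s$. Let $\mu$ be an exchangeable distribution on \emph{patterns} $(s_1,\dots,s_d)\in\Sigma^d$, whose marginal $\pi$ satisfies $\pi_s=\pi_{\bar s}>0$. A labelling $\sigma$ of the half-edges \emph{fits} $P$ if each pair has labels $s,\bar s$ for some $s$. Write $\sigma_v$ for the pattern at $v$, and define
\[
\omega(\sigma)=\prod_v\mu(\sigma_v)\prod_s\pi_s^{-N_s/2},\qquad K(s,s')=\mu(s_2=\bar s'\mid s_1=s).
\]
We assume two conditions.
\begin{enumerate}
\item[(A1)] The differences between the label count vectors of patterns in the support of $\mu$ generate the lattice $\{N\in\mathbb Z^\Sigma:\sum N_s=0\}$.
\item[(A2)] On the space $\mathcal H$ of functions of mean zero in $L^2(\pi)$, the spectral radius of $K$ is less than $1/(d-1)$.
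\end{enumerate}
Let $f\ge0$ be a function of a cycle together with the patterns at its vertices, invariant under isomorphism, and equal to $1$ on cycles longer than $m$. Put
\[
S_f=\sum_\sigma\omega(\sigma)\prod_{\text{cycles }C}f(C),\qquad
\bar f_j=\sum f(\mathbf s^1,\dots,\mathbf s^j)\prod_{i=1}^j\frac{\mu(\mathbf s^i)}{\pi(s^i_2)} .
\]
The first sum is over fitting labellings with $|N_s-dn\pi_s|\le\eps n$ for all $s$. The second is over sequences of patterns with $s^{i+1}_1=\bar s^i_2$ cyclically. Note that $\bar f_j=\tr K^j$ when $f=1$. Let $\Q_0$ be the law on the pairs $(P,\sigma)$ of the first sum which is proportional to $\omega(\sigma)$.

\begin{lemma}\label{lem:laplace}
If $\eps$ is small then $\E S_f\to\exp\sum_{j\ge1}\lambda_j(\bar f_j-1)$. Under $\Q_0$, any fixed deviation of the pattern frequencies from $\mu$ has exponentially small probability.
\end{lemma}

\begin{proof}
First take $f=1$. Choose the patterns independently from $\mu$, and put $\xi_s=(N_s-dn\pi_s)/(\pi_s\sqrt{dn})$. Let $J$ be the involution acting on $\mathcal H$, and let $\Pi=(I+J)/2$ be the projection onto its fixed space $\mathcal H_+$. The covariance of $\xi\in\mathcal H$ is $\Gamma=I+(d-1)KJ$, which is positive definite by (A1).

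A labelling can fit only if $\xi\in\mathcal H_+$ and $N_s$ is even whenever $s=\bar s$. In that case the probability that it fits, multiplied by $\prod\pi_s^{-N_s/2}$, is
\[
\frac{\prod_{s=\bar s}(N_s-1)!!\ \prod_{\{s,\bar s\}:\,s\ne\bar s}N_s!}{(dn-1)!!\ \prod_s\pi_s^{N_s/2}}
=r_n\exp\Big(\tfrac14\|\xi\|^2+O\Big(\frac{1+\|\xi\|^3}{\sqrt n}\Big)\Big).
\]
By (A1) and the local limit theorem, applied after exponential tilting, the probability of these counts is
\[
r_n'(\det\Gamma)^{-1/2}\exp\Big(-\tfrac12\langle\xi,\Gamma^{-1}\xi\rangle+O\Big(\frac{1+\|\xi\|^3}{\sqrt n}\Big)\Big).
\]
Here $r_n,r_n'$ depend on $\mu$ only through $\pi$. The combined exponent is $-\frac14\langle\xi,B\xi\rangle$, where $B$ is the restriction of $2\Pi\Gamma^{-1}-I$ to $\mathcal H_+$. Now $2\Pi\Gamma^{-1}-I$ acts as $-I$ on $\mathcal H/\mathcal H_+$, and $(2\Pi\Gamma^{-1}-I)\Gamma=(I-(d-1)K)J$. Hence
\[
\det B\,\det\Gamma=\det\nolimits_{\mathcal H}(I-(d-1)K).
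\]
By (A2) this stays nonzero as $K$ is scaled down to $0$, so $B$ is positive definite. The sum over $\xi$ is therefore asymptotically a Gaussian integral. It equals $(\det B\det\Gamma)^{-1/2}$ times a factor depending only on $\pi$ and $n$. This factor tends to $1$, because for $\mu=\pi^{\otimes d}$ the weights $\omega(\sigma)$ just label the edges independently. Thus
\[
\E S_1\to\det\nolimits_{\mathcal H}(I-(d-1)K)^{-1/2}=\exp\sum_j\lambda_j(\tr K^j-1).
\]

The same estimates show that $\|\xi\|\ge\delta\sqrt n$ is exponentially unlikely under $\Q_0$. For smaller $\xi$, the law of $\sigma$ is at most $n^{O(1)}e^{O(\delta^2n)}$ times the product law. Taking $\delta$ small proves the assertion about pattern frequencies.

Given $\sigma$, the pairing under $\Q_0$ is uniform among those which it fits. By the usual factorial moment calculation, its numbers of labelled cycles of each type are asymptotically independent Poisson variables. Each sequence $(\mathbf s^1,\dots,\mathbf s^j)$ contributes $\lambda_j\prod_i\mu(\mathbf s^i)/\pi(s_2^i)$ to the mean for its type. So the $\Q_0$-mean of $\prod f(C)$ tends to $\exp\sum_j\lambda_j(\bar f_j-\tr K^j)$.
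\end{proof}

Now fix a positive phase, so that $w>0$. Take $\Sigma=\{0,\lf,+,-,\lc\}$, with the involution exchanging $+$ and $-$. There are three kinds of pattern:
\begin{enumerate}
\item[(a)] all labels lie in $\{0,\lf\}$;
\item[(b)] one label is $+$, and the rest lie in $\{0,-\}$;
\item[(c)] at least two labels are $\lc$, and the rest lie in $\{0,-\}$.
\end{enumerate}
If $z=0$ we omit $\lf$ and kind (a). Put $\beta_0=1-\theta$, $\beta_\lf=\beta_-=\theta$ and $\beta_+=\beta_\lc=w\tau$. Let $\mu(\mathbf s)$ be $\Pv^{-1}\prod_i\beta_{s_i}$, multiplied by $z$ for kind (a) and by $1/w$ for the other kinds. By (\ref{eq:fixed}), $\mu$ is a probability distribution whose marginal is the vector $\pi$ of Section~\ref{sec:first}. Condition (A1) follows by comparing the patterns whose nonzero labels are $\emptyset$, $\lf$, $+$, $+-$, $\lc\lc$ and $\lc\lc\lc$.

To check (A2), conjugate $K$ by the involution and by $\operatorname{diag}(\beta)$. Writing $\hat e=e_0+e_-$, the resulting map $e\mapsto e'$ is
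\begin{gather*}
e'_\lf=\theta(e_0+e_\lf),\qquad e'_-=\theta\hat e,\qquad e'_\lc=\theta\big(t^{d-2}(\hat e+e_\lc)-\hat e\big),\\
e'_+=e'_\lc+\theta(e_+-e_\lc),\qquad e'_0=ze'_\lf+e'_+/w .
\end{gather*}
It multiplies both $e_\lf-e_-$ and $e_+-e_\lc$ by $\theta$. Where these vanish, it factors through $(\hat e,e_\lc)$. On this pair it has determinant $x\theta^2t^{d-2}=\alpha$, and it fixes the image of $\beta$. So the eigenvalues of $K$ are $1,\alpha,\theta,\theta,0$, with one $\theta$ omitted if $z=0$. Lemma~\ref{lem:phases}(a) gives (A2).

Let $H$ be the graph of $\lc$-edges of a fitting labelling. Call a cycle \emph{special} if it consists of $\lf$-edges, or is a directed cycle, or is a component of $H$. A fitting labelling arises from an edge set $A$ exactly when it has no special cycle of the first two sorts. In that case $\Phi_*^n\omega(\sigma)=z^{k_0}w^{N_\lc/2-|V(H)|}$. Let $\Lambda=q^{k(H)-1}$ for these labellings, and $\Lambda=0$ for the others. By (\ref{eq:weight}),
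\[
S:=\frac{Y_\tau}{c_\tau\Phi_*^n}=\sum_\sigma\omega(\sigma)\Lambda .
\]
On special cycles of length at most $m$, let $f$ take the values $0,0,q$ for the three sorts. Let $f=1$ otherwise, and put $\Lambda_m=\prod_Cf(C)$. The three sorts contribute $\theta^j$, $2\theta^j$ and $\theta^j$ to $\tr K^j$, the first being absent if $z=0$. Hence
\begin{equation}\label{eq:fbar}
\bar f_j=1+\alpha^j+(q-2)\theta^j=1+\zeta_j\qquad(j\le m).
\end{equation}

We use the following fact about uniform pairings with bounded positive degrees~\cite{FH}.
\begin{itemize}
\item[$(*)$] If all but $O(1)$ degrees are at least $2$, and a positive proportion are at least $3$, then a.a.s.\ all components except the largest are cycles. Their total size is bounded in probability.
\end{itemize}

\begin{lemma}\label{lem:tilt}
We have $\Q_0(\Lambda\ne\Lambda_m)=o_m(1)$. Under $\Q_0$, the second moments of $\Lambda$ and $\Lambda_m$ are asymptotically bounded, uniformly in $m$, and the mean of $\Lambda$ has a positive limit.
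\end{lemma}

\begin{proof}
Condition on $\sigma$, with pattern frequencies close to $\mu$. For each sort of special cycle, the mean number of ways to continue a path of that sort by one edge is close to $(d-1)\theta<1$. The first moment bound, using Maclaurin's inequality to sum over distinct vertices, shows that the expected number of special $j$-cycles is $O(\gamma^j)$ for some $\gamma<1$, uniformly in $j$. Together with $(*)$, this gives the first claim. The bound for $\Lambda$ follows from Lemma~\ref{lem:components}, using its polynomial bound when the frequencies are atypical. The moments of $\Lambda_m$ are given by Lemma~\ref{lem:laplace}. Since $\sum\lambda_j\theta^j<\infty$, the other claims follow.
\end{proof}

\section{The second moment}\label{sec:second}

We keep the positive phase fixed. Let $\Q$ be the law of $(P,A)$ which is proportional to the weight of $A$, restricted to the window of $\tau$. By Lemma~\ref{lem:tilt}, events which hold a.a.s.\ under $\Q_0$ also hold a.a.s.\ under $\Q$. The next proof compares an arbitrary boundary condition with the extremal one, as in~\cite{MMS,BB}.

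\begin{lemma}\label{lem:overlap}
Choose $P$ from $\Q$. Let $\sigma,\sigma'$ be the labellings of two independent samples of $A$ given $P$. Then the empirical distribution of $(\sigma_v,\sigma'_v)$ tends to $\mu\otimes\mu$ in probability.
\end{lemma}

\begin{proof}
Let $v,v'$ be independent uniform vertices. It suffices to show that the law of $(\sigma_v,\sigma_{v'})$ given $(P,v,v')$ tends to $\mu\otimes\mu$ in probability. This gives the first two moments of each empirical frequency.

The balls of radius $r$ about $v$ and $v'$ are a.a.s.\ disjoint trees. Let $A^\circ$ be obtained from $A$ by deleting their edges. We claim that a.a.s.\ $A^\circ$ has a component containing a cycle such that each leaf of the balls is either in this component (\emph{wired}), or in a tree component with no other leaf (\emph{free}).

To see this, work under $\Q_0$, and condition on $\sigma$ and the balls. From each leaf explore outside the balls along $\lf$-edges and directed edges, stopping at vertices of kind (c). These explorations are subcritical, because $(d-1)\theta<1$. So their sizes are bounded in probability, and a.a.s.\ they are disjoint trees. The $\lc$-edges outside the balls form a uniform pairing to which $(*)$ applies. By symmetry among vertices of equal degree, every vertex of kind (c) which is a leaf or ends an exploration a.a.s.\ lies in its largest component. This proves the claim.

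We may ignore the window when conditioning on $A^\circ$. Indeed, for small $\eps$, a.a.s.\ $\nu(A)\ge2\eps n$ under $\Q$, while $\nu(A)\le\eps n$ in the window of the phase $0$. By Lemma~\ref{lem:windows}, replacing the window by the condition $\nu(A^\circ)>\eps n$ changes $\Q$ by $o(1)$ in total variation.

Given $A^\circ$, the two balls are then independent, and their laws can be computed recursively. An edge leading away from the centre is absent, or present without leading to a wired leaf, or present and leading to a wired leaf. After summing over the branch beyond it, these three states have weights proportional to
\[
1-\frac{1-\tau'}x,\qquad \frac{1-\tau'}x,\qquad w\tau'
\]
for some $\tau'\in[0,1]$. Here $\tau'=1$ for an edge ending at a wired leaf, and $\tau'=0$ for one ending at a free leaf. An edge whose children have parameters $\tau_1,\dots,\tau_{d-1}$ has
\[
\tau'=\frac s{x+s},\qquad s=\frac1w\Big(\prod_i(1+w\tau_i)-1\Big).
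\]
This recursion is increasing in each $\tau_i$, for every $q\ge0$. So the parameters $\tau_1,\dots,\tau_d$ at $v$ are at most the $(r-1)$th iterate of $F$ at $1$. By Lemma~\ref{lem:phases}(a), this iterate decreases to $\tau$ as $r\to\infty$.

The conditional law of $\sigma_v$ is a continuous function of $(\tau_1,\dots,\tau_d)$, equal to $\mu$ at $(\tau,\dots,\tau)$. In terms of the elementary symmetric functions $e_i$ of these parameters, the conditional probability of kind (c) is
\[
1-\frac{z+e_1}{z+e_1+we_2+\dots+w^{d-1}e_d}.
\]
This is nondecreasing in each parameter, and strictly increasing when all are positive. Its mean tends to its value at $(\tau,\dots,\tau)$, by Lemma~\ref{lem:laplace}. So each $\tau_i$ tends to $\tau$ in probability as $n\to\infty$ and then $r\to\infty$. The same holds at $v'$. Averaging over $A^\circ$ completes the proof.
\end{proof}

We can now truncate the second moment, in the manner of~\cite{CEJKK}.

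\begin{lemma}\label{lem:positive}
For a positive phase, $\E\,|Y_\tau/(c_\tau\Phi_*^n)-V_m|=o_m(1)$.
\end{lemma}

\begin{proof}
Consider the labels $\Sigma^2$, with distribution $\mu\otimes\mu$. Its matrix is $K\otimes K$, which satisfies (A2). Every label occurs in a pattern together with $0$. Exchanging two coordinates in the second of two such patterns changes the count vector by $\pm(\delta_s-\delta_0)\otimes(\delta_{s'}-\delta_0)$. These vectors generate all integer arrays with zero margins, and the margins are covered by (A1) for $\mu$. So (A1) also holds.

Let $M=\exp\sum_j\lambda_j((1+\zeta_j)^2-1)$, where the series converges absolutely. By Lemma~\ref{lem:laplace} and (\ref{eq:fbar}), each of
\[
\E S_{f\otimes f},\qquad \E[S_fV_m],\qquad \E V_m^2
\]
equals $M+o_m(1)$. Similarly, $\lim_n\E[S_fV_m^2]$ is bounded in $m$.

Let $S'$ be the part of the sum $S$ on which $\Lambda=\Lambda_m$. By Lemma~\ref{lem:tilt}, both $S-S'$ and $S_f-S'$ are nonnegative with mean $o_m(1)$. Let $\mathcal E$ be the event that $S\le2S'$ and that, given $P$, the pair $(\sigma,\sigma')$ lies outside the range of $S_{f\otimes f}$ with probability at most $\delta_n$. If $\delta_n\to0$ slowly enough, then Lemma~\ref{lem:overlap} gives $\E[S\one_{\mathcal E^c}]=o_m(1)$.

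Put $\tilde S=S'\one_{\mathcal E}$. Then $\tilde S^2\le S_{f\otimes f}+4\delta_n\tilde S^2$, so $\E\tilde S^2\le M+o_m(1)$. Also
\[
\big(\E[(S_f-\tilde S)V_m]\big)^2\le\E[S_f-\tilde S]\;\E[S_fV_m^2]=o_m(1).
\]
Expanding the square now gives $\E(\tilde S-V_m)^2=o_m(1)$. Since $\E|S-\tilde S|=o_m(1)$, the lemma follows.
\end{proof}

\section{Spanning forests}\label{sec:forests}

Let $y=1$ and $1\le x<d-1$, and write $D=d-1$. Give the edges of $P$ independent signs $\pm1$ with mean $\rho=x^{-1/2}$. Let $M$ be the signed adjacency matrix, in which loops count twice. Writing $\E_\pm$ for the average over signs, define
\[
\Xi(u)=(1-u^2)^{(d/2-1)n}\,\E_\pm\det(I-uM+Du^2I).
\]
Put $u_0=\sqrt x/D$, so that $u_0^2=\alpha<1/D$. The following identity is a form of the fermionic representation of forests~\cite{CJSSS}. The polynomial in its proof is also studied in~\cite[Section 5]{BBC2}, through a random determinant.

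\begin{lemma}\label{lem:identity}
For every pairing, $\displaystyle\Xi'(u_0)=-\frac{d(1-D\alpha)^2}{u_0(1-\alpha)}\cdot\frac{nY}{\Phi_*^n}$.
\end{lemma}

\begin{proof}
We claim that
\[
R(h):=\E_\pm\det\big((z+d+h)I-\sqrt xM\big)=\sum_{\text{forests}}\ \prod_{\text{components }T}(z+h|V(T)|).
\]
The mean of this matrix is the Laplacian plus $(z+h)I$. By the matrix-forest theorem, its determinant counts rooted forests with weight $z+h$ per root. The entry contributed by an edge $vv'$, other than a loop, has variance $z$. Averaging over it therefore applies the operator $1-z\partial_v\partial_{v'}$, where $\partial_v$ differentiates in the diagonal entry at $v$. The new term forces $v$ and $v'$ to be roots, and we join them by the edge. So each tree $T$ is rooted either at a vertex, with weight $z+h$, or at an edge, with weight $-z$. These weights sum to $z+h|V(T)|$, as claimed.

Thus $R(0)=zY$ and $R'(0)=nY$. Moreover
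\[
\Xi(u)=(1-u^2)^{(d/2-1)n}(u/\sqrt x)^n\,R\big(\sqrt x(u^{-1}+Du)-z-d\big).
\]
At $u_0$ the argument of $R$ vanishes and the prefactor equals $\Phi_*^{-n}$. Differentiation gives the result.
\end{proof}

\begin{lemma}\label{lem:tight}
For each $0<\gamma<1$ we have $\E|\Xi(u)|^2=O(1)$, uniformly over complex $u$ with $D|u|^2\le\gamma$.
\end{lemma}

\begin{proof}
Take anticommuting generators $\bar\psi_v,\psi_v$, and put $\mathsf n_v=\bar\psi_v\psi_v$. Let $\int$ extract the coefficient of $\prod\mathsf n_v$, so that $\det B=\int\exp(\bar\psi^TB\psi)$. Applying this with $B=I+(du^2I-uM)/(1-u^2)$ gives
\[
\Xi(u)=\int\prod_ve^{\mathsf n_v}\prod_{vv'\in P}\Big(1-u^2(1-\mathsf n_v)(1-\mathsf n_{v'})-\rho u(\bar\psi_v\psi_{v'}+\bar\psi_{v'}\psi_v)\Big).
\]
Write $\Xi(\bar u)$ in the same way with a second, primed, set of generators. The product of the two edge factors is a symmetric kernel. It is bilinear in the $16$ products of an element of $\{1,1-\mathsf n,\bar\psi,\psi\}$ with an element of the primed set.

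This kernel is the covariance of a linear combination $\phi$ of these products, with Gaussian coefficients. The eight odd products have anticommuting Gaussian coefficients. The eight even products contribute
\[
\phi_0+\phi_1(1-\mathsf n)+\phi_2(1-\mathsf n')+\phi_3(1-\mathsf n)(1-\mathsf n')+\chi ,
\]
where $\chi$ is a combination of $\psi\psi',\psi\bar\psi',\bar\psi\psi',\bar\psi\bar\psi'$. In terms of independent real standard normal variables $g_0,\dots,g_7$, we may take
\[
(\phi_0,\phi_1,\phi_2,\phi_3)=(g_0,\ iug_1,\ i\bar ug_2,\ |u|^2g_3).
\]
The covariance of the coefficients of $\chi$ is $\rho^2|u|^2$ times a symmetric signed permutation matrix. So we may take them to be $\rho|u|$ times a unitary image of $(g_4,\dots,g_7)$. Summing over pairings by Wick's formula,
\begin{equation}\label{eq:wick}
(dn-1)!!\ \E|\Xi(u)|^2=\E\,h^n,\qquad h=\int e^{\mathsf n+\mathsf n'}\phi^d ,
\end{equation}
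where the last integral is at a single vertex.

Let $h_0$ be the part of $h$ with no anticommuting coefficients. We have $\chi^2=2Q\,\mathsf n\mathsf n'$ with $|Q|\le\frac12\|\chi\|^2$. Put
\begin{align*}
a&=\tfrac Dd(\phi_0+\phi_1+\phi_2+\phi_3),&
b_1&=\tfrac{\sqrt D}d(\phi_0-D\phi_1+\phi_2-D\phi_3),\\
c&=\tfrac1d(\phi_0-D\phi_1-D\phi_2+D^2\phi_3),&
b_2&=\tfrac{\sqrt D}d(\phi_0+\phi_1-D\phi_2-D\phi_3).
\end{align*}
Expanding $\phi^d$ gives
\[
h_0=(d/D)^{d-1}a^{d-2}\,(ac+Db_1b_2+D^2Q).
\]
Let $r^2=|a|^2+|b_1|^2+|b_2|^2+|c|^2+D\|\chi\|^2$. By the inequality of arithmetic and geometric means,
\[
|h_0|\le\tfrac12(d/D)^{d-1}|a|^{d-2}\big(|a|^2/D+D(r^2-|a|^2)\big)\le r^d ,
\]
since the middle expression is largest at $|a|=rD/d$. The vector $(a,b_1,b_2,c)$ is an orthogonal image of $(\phi_0,\sqrt D\phi_1,\sqrt D\phi_2,D\phi_3)$. Hence $r^2\le r_*^2:=g_0^2+\gamma(g_1^2+\dots+g_7^2)$. From
\[
\sum_k\E r_*^{2k}\frac{s^k}{2^kk!}=(1-s)^{-1/2}(1-\gamma s)^{-7/2}
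\]
we get $\E r_*^{2k}=O((2k-1)!!)$.

Finally, $h^n=\sum_{j\le4}\binom nj h_0^{n-j}(h-h_0)^j$, because there are only eight anticommuting coefficients. Each monomial of $(h-h_0)^j$ contains $2\ell$ of them, with $j\le\ell\le4$, and $dj-2\ell$ commuting ones. Its contribution to (\ref{eq:wick}) is $O(n^j\,\E r_*^{dn-2\ell})=O((dn-1)!!)$.
\end{proof}

Boundedness reduces convergence of $\Xi$ to convergence of its coefficients, as in~\cite{BCG}.

\begin{lemma}\label{lem:forests}
On the forest segment, $nY/\Phi_*^n$ is bounded in $L^2$, and
\[
\frac{nY}{\Phi_*^n}\ \darrow\ \frac{1-\alpha}{d(1-D\alpha)^{5/2}}\,W
\]
jointly with $X_j\darrow Z_j$.
\end{lemma}

\begin{proof}
By the Ihara--Bass formula with signs~\cite{Bass}, $\Xi(u)=\E_\pm\prod_C(1-\operatorname{sign}(C)u^{|C|})$ as a power series. The product is over primitive, oriented, cyclically non-backtracking closed walks, up to rotation. Put $\zeta_j[u]=u^{2j}-2(\rho u)^j$. On $\mathcal T_m$, the series $\Xi$ agrees up to degree $m$ with $\prod_{j\le m}(1+\zeta_j[u])^{X_j}$. So its coefficients converge, jointly with the $X_j$, to those of
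\[
\Xi_\infty(u)=\frac{1-D\rho u}{\sqrt{1-Du^2}}\,\prod_{j\ge1}(1+\zeta_j[u])^{Z_j}e^{-\lambda_j\zeta_j[u]} .
\]
The partial products form a martingale with second moment at most $\exp\sum\lambda_j|\zeta_j[u]|^2$. So $\Xi_\infty$ is almost surely analytic for $D|u|^2<1$.

Apply Lemma~\ref{lem:tight} and Parseval's identity on a circle of radius larger than $u_0$. The tail of the series for $\Xi'(u_0)$ is then small in $L^2$, uniformly in $n$. So $\Xi'(u_0)$ is bounded in $L^2$ and converges in distribution to $\Xi_\infty'(u_0)$. Since $D\rho u_0=1$ and $\zeta_j[u_0]=\zeta_j$, this limit is $-W/(u_0\sqrt{1-D\alpha})$. Now use Lemma~\ref{lem:identity}.
\end{proof}

\section{The critical segment}\label{sec:critical}

\begin{proof}[Proof of Theorem~\ref{thm:switching}]
Put $N=dn/2$. Diaconis and Holmes~\cite{DH} diagonalised the switching chain. The space of functions of $P$ is the direct sum of the Specht modules $S^{2\pi}$, over partitions $\pi$ of $N$. The eigenvalue on $S^{2\pi}$ is
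\[
\frac{\sum_i\pi_i(\pi_i-i)}{N(N-1)}\le1-\frac{N-\pi_1}{N-1}.
\]
Let $g$ be the projection of $\sqrt L$ onto the modules with $N-\pi_1\le r$. By (B1), $\E(\sqrt L-g)^2=O(1/r)$. Hence $\E|L-g^2|=O(r^{-1/2})$.

By Young's rule, each of these modules is spanned by functions which are invariant under the pointwise stabiliser of some set of $2r$ half-edges. Such a function depends only on the pairs inside that set. Also $g$ is invariant under isomorphism, because $L$ is. Therefore $g$ is a linear combination of counts of subgraphs with at most $r$ edges.

By inclusion--exclusion, these counts are determined by the numbers of balls of radius $r$ of each isomorphism type. Let $m\ge2r+1$. On $\mathcal T_m$ these numbers are determined by $n$ and $X_1,\dots,X_m$, since $P$ is regular. So $g^2\one_{\mathcal T_m}$ is a function of $X_1,\dots,X_m$ and $\one_{\mathcal T_m}$. As $\Q(\mathcal T_m)\to1$, it follows that
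\[
\E\,\big|L-\one_{\mathcal T_m}\,\E[L\mid X_1,\dots,X_m,\one_{\mathcal T_m}]\big|=O(r^{-1/2})+o(1).
\]
The conditional expectation is a ratio of probabilities under $\Q$ and $\Pr$. By (B2), on $\mathcal T_m$ it tends to $\prod_{j\le m}(1+\zeta_j)^{X_j}e^{-\lambda_j\zeta_j}$ for each fixed value of $(X_1,\dots,X_m)$. Now let $r,m\to\infty$.
\end{proof}

From now on $x=d-1$ and $0\le q\le2$, and $p=1/(d-1)$. For $H\subseteq P$ let $\ZZ(H)=\E_p\,q^{\nu(A)}$, where $A$ keeps each edge of $H$ with probability $p$. Let $\varphi_H$ be the law of $A$ reweighted by $q^{\nu(A)}$. By (\ref{eq:percolation}), $L:=Y/\E Y$ equals $\ZZ(P)/\E\ZZ(P)$. Adding an edge gives
\begin{equation}\label{eq:add}
\ZZ(H+ab)/\ZZ(H)=1+(q-1)p\,\varphi_H(a\leftrightarrow b)\in[\tfrac12,\tfrac32].
\end{equation}

Given the other edges, an edge is present under $\varphi_H$ with probability $qp/(qp+1-p)$ if its ends are connected, and $p$ otherwise. By Holley's coupling~\cite{Grimmett}, $\varphi_H$ is stochastically dominated by the measure with $q=2$. That measure represents the Ising model with $\tanh\beta=p$. Write $S_a$ for the spins and $C_H(a,b)=\langle S_aS_b\rangle_H$. Then
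\begin{equation}\label{eq:dominate}
\varphi_H(a\leftrightarrow b)\le C_H(a,b)\le C_P(a,b).
\end{equation}
This is the critical temperature of the $d$-regular tree, where the spontaneous magnetisation is zero. So if the ball of radius $r$ about $a$ is a tree, then the cluster of $a$ under $\varphi_H$ reaches distance $r$ with probability at most some $\eps_r$, where $\eps_r\to0$.

\begin{lemma}\label{lem:bubble}
Fix $\gamma>0$. If the second largest adjacency eigenvalue of $P$ is at most $d-\gamma$, then $\sum_{a,b}C_P(a,b)^2=O(n)$.
\end{lemma}

\begin{proof}
For an edge $e=aa'$ and any observable $O$, in any external field,
\begin{equation}\label{eq:ising}
\langle S_aO\rangle_H=\frac{\langle S_aO\rangle_{H-e}+p\langle S_{a'}O\rangle_{H-e}}{1+p\langle S_aS_{a'}\rangle_{H-e}} .
\end{equation}
We first recall the Bethe bound on the magnetisation, in a field $0<h\le1$. Take $O=1$ and use Griffiths' inequality in the denominator. This shows that $e$ adds at most $\ath(p\langle S_{a'}\rangle_{H-e})$ to $\ath\langle S_a\rangle$. Let $\eta$ be the maximum of $\ath\langle S_a\rangle_H$ over $H\subseteq P$ and vertices $a$ of degree less than $d$ in $H$. Then
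\[
\eta\le h+(d-1)\ath(p\tanh\eta),
\]
so $\eta=O(h^{1/3})$. Hence $\langle S_a\rangle_P=O(h^{1/3})$ for all $a$. Integrating up to $h=n^{-3/4}$ shows that $\langle\exp(n^{-3/4}\sum S_a)\rangle=O(1)$ in zero field. By spin symmetry, the matrix $C=C_P$ satisfies
\begin{equation}\label{eq:susceptibility}
\one^TC\one=O(n^{3/2}).
\end{equation}

Next take $O=S_b$ in zero field. Deleting the edges at $a$ in turn gives Fisher's inequality~\cite{Fisher},
\[
C_H(a,b)\le\one_{a=b}+p\sum_{e=aa'}C_{H-e}(a',b).
\]
Let the matrix $B_\ell$ count non-backtracking walks of length $\ell$. Iteration gives $C\le\sum_{\ell<r}p^\ell B_\ell+p^rB_rC$, entrywise. Averaging over $r\ge0$ with weights $(1-s)s^r$, and putting $u=sp$, we obtain
\[
C\le G+(1-s)GC,\qquad G=\sum_\ell u^\ell B_\ell=(1-u^2)\big(I-uB_1+(d-1)u^2I\big)^{-1}.
\]
The eigenvalue of $G$ on $\one$ is $(1+u)/(1-s)$, and its norm on $\one^\perp$ is at most $1/(u\gamma)$. Fix $s<1$ with $(1-s)/(u\gamma)\le\frac12$. Every nonnegative vector $f$ then satisfies
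\[
\|Cf\|_2\le O(\|f\|_2)+4n^{-1/2}\,\one^TCf .
\]
Taking $f=\one$ and using (\ref{eq:susceptibility}) gives $\|C\one\|_2=O(n)$. Taking $f$ to be each coordinate vector, squaring and summing, gives $\sum C(a,b)^2=O(n+\|C\one\|_2^2/n)=O(n)$.
\end{proof}

\begin{lemma}\label{lem:critical}
On the critical segment, $L$ satisfies \textup{(B1)} and \textup{(B2)} with $\zeta_j=(q-1)p^j$.
\end{lemma}

\begin{proof}
Let $\Q$ have density $L$. For a set $E$ of disjoint pairs, let $P_E$ be obtained by switching the pairs of $E$ into $P$ one at a time. Then $P_E$ is uniform among pairings containing $E$. By (\ref{eq:add}),
\begin{equation}\label{eq:plant}
\Q(E\subseteq P)=\Pr(E\subseteq P)\ \E_\Q\frac{\ZZ(P_E)}{\ZZ(P)}\le\big(O(1)/n\big)^{|E|}.
\end{equation}

\emph{Condition} (B2). By (\ref{eq:plant}), $\mathcal T_m$ holds a.a.s.\ under $\Q$, and overlapping cycles contribute $o(1)$ to the factorial moments of the $X_j$. Let $E$ be a fixed union of disjoint cycles. Under $\Q$, the balls of radius $r+1$ about its vertices are a.a.s.\ disjoint trees. Put $H=P\cap P_E$. Except with $\varphi_H$-probability $O(\eps_r)$, the vertices incident with $P\setminus H$ lie in distinct clusters. On these vertices $P\setminus H$ is a forest, while $P_E\setminus H$ is the disjoint union of $E$ and a matching. Letting $r\to\infty$, the bounded ratio in (\ref{eq:plant}) tends in probability to the product of $1+(q-1)p^{j}$ over the cycle lengths $j$ of $E$. This gives the required factorial moments.

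\emph{Expansion.} We show that the hypothesis of Lemma~\ref{lem:bubble} fails with $\Q$-probability $O(1/n)$, for some $\gamma>0$. By Cheeger's inequality it suffices to consider edge expansion. By (\ref{eq:plant}), the probability that some set of $s\le\eps n$ vertices spans at least $1.4s$ edges is at most
\[
\sum_{s\le\eps n}O(1)^s(s/n)^{\lceil0.4s\rceil}=O(1/n)
\]
for small $\eps$. Otherwise each such set has at least $0.2s$ boundary edges.

Under $\Pr$, the first moment calculation of~\cite{BollobasIso} gives $c>0$ such that, except with probability $e^{-cn}$, all sets of size between $\eps n$ and $n/2$ have at least $cn$ boundary edges. Under both laws, the number of vertices whose ball of radius $r$ is not a tree has bounded mean. So it is at most $\delta n$, except with probability $O(1/n)$. On that event, adding the edges one at a time in (\ref{eq:add}) gives $|\log\ZZ(P)|=O((\eps_r+\delta)n)\le cn/4$, for suitable $r$ and $\delta$. It follows that $L\le2e^{cn/2}$ on that event, and so the bound for large sets transfers to $\Q$.

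By Lemma~\ref{lem:bubble} and the trivial bound $n^2$, we conclude that
\begin{equation}\label{eq:Qbubble}
\E_\Q\sum_{a,b}C_P(a,b)^2=O(n).
\end{equation}

\emph{Condition} (B1). Let the switching remove the edges $a_1a_2$ and $a_3a_4$, listed and oriented at random, and let $H=P\cap P'$. If $a_1,\dots,a_4$ lie in distinct clusters of $A\subseteq H$, then neither completion of $H$ creates a cycle. By (\ref{eq:add}) and (\ref{eq:dominate}),
\[
\big(\sqrt{\ZZ(P)}-\sqrt{\ZZ(P')}\big)^2=O\Big(\ZZ(H)\sum_{i<j}C_H(a_i,a_j)^2\Big).
\]
Given $H$, its four unpaired half-edges are in uniformly random order, so the six terms have equal expectations. The term for $(a_1,a_3)$ is $O(\ZZ(P)\,C_P(a_1,a_3)^2)$. Given $P$, the pair $(a_1,a_3)$ takes each value with probability $O(n^{-2})$. Now (\ref{eq:Qbubble}) gives (B1).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:expectation} and~\ref{thm:distribution} and Corollary~\ref{cor:coexistence}]
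We condition on $X_1=X_2=0$, an event whose probability has a positive limit.

At a generic point, the $L^1$ estimates of Lemmas~\ref{lem:windows}, \ref{lem:zero} and~\ref{lem:positive} survive this conditioning. Also $\sum\lambda_j|\zeta_j|<\infty$, by Lemma~\ref{lem:phases}. Hence, for the random simple graph,
\[
Y_\tau/\Phi_*^n\ \darrow\ c_\tau\prod_{j\ge3}(1+\zeta_j(\tau))^{Z_j},
\]
jointly over the phases and the cycle counts, and the means converge. The rest of $Y$ is negligible. This proves both theorems at generic points. The products are almost surely positive, and $c_\tau/c_0=q$ for $\tau>0$, so the corollary follows.

On the two segments, $Y/\E Y\darrow W$ jointly with the cycle counts. This is Lemma~\ref{lem:forests} for the forest segment, and follows from Lemma~\ref{lem:critical} and Theorem~\ref{thm:switching} for the critical segment. Since $\E W=1$, the sequence is uniformly integrable. Conditioning therefore gives $\E Y_{\mathcal G}\sim e^{-\lambda_1\zeta_1-\lambda_2\zeta_2}\,\E Y$, and removes the first two factors of $W$. On the forest segment, Lemma~\ref{lem:forests} supplies the asymptotic value of $\E Y$.
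\end{proof}

\end{document}
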